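\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Ind{\operatorname{Ind}}
\def\SW{\operatorname{SW}}

\begin{document}

\title[Cross-Sections and Seiberg-Witten Moduli Spaces]
{Cross-Sections and Spin Bordism of \\ Seiberg-Witten Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasahira defined an invariant of $4$-manifolds as the spin bordism class of the Seiberg-Witten moduli space. He proved that it is non-zero on a connected sum of two or three manifolds, each of which is a $K3$ surface or a product of two surfaces of odd genus. We give a short proof of this theorem. A cross-section of the circle action identifies the moduli space of the sum, as a spin manifold, with an odd number of copies of a product of non-bounding circles. No group action has to be lifted to a spin structure, and any number of summands is treated at once.
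\end{abstract}

\maketitle

\section{Introduction}

The Seiberg-Witten invariant (\cite{W}) vanishes on a connected sum of $4$-manifolds with positive $b^+$. Its stable cohomotopy refinement, due to S. Bauer and M. Furuta (\cite{BF}), need not vanish (\cite{B}), but it is difficult to compute when $b_1>0$. H. Sasahira (\cite{S}) extracted a more accessible invariant from the same construction. Under a parity condition on a spin$^c$ $4$-manifold $(M,\cL)$, the moduli space $\cM$ is a spin manifold, and it defines a class $\sigma^0_M\in\Omega^{spin}_*$. His main theorem (\cite[Theorem 3.15]{S}) says that $\sigma^0_M\neq0$ for
\[
M=M_1\#\cdots\#M_l,\qquad l=2,3,
\]
where each $M_j$ is a $K3$ surface or a product of two surfaces of odd genus, with its canonical spin$^c$ structure. M. Ishida and Sasahira (\cite{IS}) extended this to a larger class of almost complex summands.

In \cite{S} the moduli space of the sum is arranged to be one torus, and the work lies in finding its spin structure. The torus is placed in a local model with a unique spin structure, and this model is fibered over a space built from odd dimensional projective spaces. The residual action of $U(1)^l/U(1)$ is then lifted in turn to the spin structures of the model, of the bundle of equations, and of the normal bundle. This is carried out for $l=2$ and indicated for $l=3$.

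Our proof needs none of these steps. It uses the based moduli space $Z$, which is a circle bundle over $\cM$. The spin structure of $\cM$ pulls back to a spin structure on $Z$ whose definition does not involve the circle action. For a connected sum we therefore have $Z=Z_1\times\cdots\times Z_l$ as spin manifolds. Each $Z_j$ consists of circles, and these do not bound, because their spin structure is pulled back from a point. If $P$ contains one point from each circle of $Z_1$, then
\[
\cM\cong P\times Z_2\times\cdots\times Z_l ,
\]
since the right hand side is a cross-section of $Z\to\cM$. The theorem can be read off from this formula.

The gauge theory that we quote is the same as in \cite{S}: finite dimensional approximation, Bauer's gluing theorem, and the Seiberg-Witten invariant of a K\"ahler surface, of which only the parity is needed. None of these results concerns spin structures on moduli spaces. We use no result of \cite{S} or \cite{IS}.

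Several ideas come from earlier work. The definition of the invariant, and the fact that the tori carry the Lie group spin structure, are Sasahira's. Counting the solutions on each summand modulo $2$ is as in \cite{IS}. Forgetting the action and multiplying Hopf classes is Bauer's method for $b_1=0$ (\cite{B}). In spin bordism that method alone gives nothing for $l=3$, where $[Z]\in\Omega^{spin}_3=0$. The cross-section, an instance of the familiar identity $(U(1)\times Y)/U(1)=Y$, removes the extra circle.

\section{The Seiberg-Witten map and its approximations}

This section fixes notation and states the results that we quote.

\subsection{The map}

Let $M$ be a closed, connected, oriented $4$-manifold with $b^+>1$, and let $\cL$ be a spin$^c$ structure on it. Given a metric $g$, write $\cH^1$ and $\cH^+$ for the spaces of harmonic $1$-forms and of self-dual harmonic $2$-forms. Fix a connection $A_0$ on $\det\cL$. The connections with the same curvature as $A_0$, modulo based gauge transformations, form a torus $T\cong H^1(M;\R)/H^1(M;\Z)$. Their Dirac operators have an index bundle $\Ind D\in K(T)$ of rank
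\[
a=\frac{c_1(\det\cL)^2-\tau(M)}{8},
\]
where $\tau$ is the signature. The Seiberg-Witten map
\[
(A,\phi,\alpha)\longmapsto
\bigl(A,\ D_{A+i\alpha}\phi,\ F^+_{A+i\alpha}-q(\phi)-\delta^+,\ \alpha_{harm},\ d^*\alpha\bigr)
\]
is a $U(1)$-equivariant map of Hilbert bundles over $T$. The group acts by scalars on the spinors, so the action is free away from the fixed set $\{\phi=0\}$. The $2$-form $\delta$ is chosen so that $F_{A_0}-\delta$ has non-zero $\cH^+$-component. The space $\cP$ of such pairs $(g,\delta)$ is path connected, as $b^+>1$.

\subsection{Approximation and gluing}

A finite dimensional approximation of this map is a pointed equivariant map $f:V^+\to W^+$ between the one-point compactifications of
\[
V=V_\C\times\R^n,\qquad W=\C^m\oplus\R^n\oplus\cH^+ .
\]
Here $V_\C\to T$ is a complex vector bundle with $[V_\C]-[\underline{\C}^m]=\Ind D$, and $U(1)$ acts by scalars on $V_\C$ and $\C^m$. We always take $m$ even.

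Call such a map, or a homotopy of such maps, \emph{admissible} if it sends no fixed point to $0$. Two admissible maps are \emph{equivalent} if they are admissibly homotopic after suspensions by $\R$ and $\C^2$. When the linear part of the Seiberg-Witten map varies along a path, the bundles are identified along that path.

If $f$ is admissible, then $Z=f^{-1}(0)$ is compact and $U(1)$ acts freely near it. There $f$ is a section of a vector bundle over the quotient. After a small admissible homotopy, $f$ is thus smooth near $Z$ and transverse to $0$, and we always assume this. We call $Z$ the \emph{based moduli space} and $\cM=Z/U(1)$ the \emph{moduli space}. Both are closed manifolds, and $\cM$ has dimension $d=2a+b_1-b^+-1$.

\begin{theorem}[\cite{BF}; {\cite[\S 2.4]{BK}} for the last sentence]\label{approx}
Sufficiently large finite dimensional approximations are admissible, and their equivalence class depends only on $(M,\cL)$. If $d=0$, the number of points of $\cM$ is congruent modulo $2$ to the Seiberg-Witten invariant $\SW(M,\cL)$.
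\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and \S\S 2, 3]{B}}]\label{gluing}
Let $(M,\cL)=\#_{j=1}^l(M_j,\cL_j)$, where $b^+(M_j)>1$, and let $f_j$ be a finite dimensional approximation for $(M_j,\cL_j)$. Then $T=\prod T_j$, the index bundle $\Ind D$ is the external sum of the $\Ind D_j$, and a finite dimensional approximation for $(M,\cL)$ is equivalent to $f_1\wedge\cdots\wedge f_l$ with the diagonal action.
\end{theorem}

\begin{theorem}[\cite{W,T}]\label{kahler}
The canonical spin$^c$ structure $\cL$ of a closed K\"ahler surface $M$ with $b^+>1$ has $d=0$ and $\SW(M,\cL)=\pm1$.
\end{theorem}

\begin{remark}
Admissibility is not part of the wording of \cite{BF} and \cite{B}, so we point out why the homotopies constructed there have it. They are given by explicit formulas on a large disc bundle, with no zeros on its boundary. For Theorem \ref{approx}, their $\cH^+$-component on the fixed set is a positive multiple of that of $F_{A_0}-\delta$, which is non-zero along a path in $\cP$.

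For Theorem \ref{gluing}, put $\phi=0$ in the three homotopies of \cite[\S 3]{B}. What remains is a path of affine Fredholm maps of index $-b^+(M)<-1$, independent of $A\in T$. By the Sard-Smale theorem their images all miss a generic small vector. Subtracting this vector removes the fixed zeros and, by properness, creates none on the boundary. At the two ends it amounts to a choice of $\delta$. Finally, the auxiliary copies of $S^4$ in \cite{B} contribute factors homotopic to the identity, and the smash product of an admissible map with any equivariant homotopy is admissible.
\end{remark}

\section{Spin structures on the two moduli spaces}

In \S\ref{construction} we put spin structures on $\cM$ and $Z$ and compare them. The invariant is defined in \S\ref{invariant} and computed in \S\ref{sums}.

\subsection{Construction and comparison}\label{construction}

Spin structures are taken in the stable sense, and they include an orientation. We use two standard constructions. First, spin structures on two of the bundles $E$, $F$, $E\oplus F$ determine one on the third (\cite{M}). Second, if $F$ is a complex bundle, then a square root of $\det F$ determines a spin structure on $F$. This is because the preimage of $U(r)$ in $Spin(2r)$ is $\{(u,z)\in U(r)\times U(1)\mid \det u=z^2\}$. Both constructions commute with pull-backs and direct sums.

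The circle with the spin structure given by a nowhere zero tangent field is the \emph{non-bounding circle}. We denote its bordism class by $\eta$. It is classical (\cite{M,K}) that
\begin{equation}\label{groups}
\Omega_1^{spin}=\Z_2\,\eta,\qquad \Omega_2^{spin}=\Z_2\,\eta^2,\qquad \Omega_3^{spin}=0 .
\end{equation}

From now on we assume that
\[
a\equiv0 \quad\text{and}\quad c_1(\Ind D)\equiv 0 \pmod 2. \tag{$*$}
\]
Let $\{\alpha_i\}$ be a basis of $H^1(M;\Z)$. By the index theorem for families (\cite{LL}), the coefficients of $c_1(\Ind D)$ in the corresponding basis of $H^2(T;\Z)$ are, up to sign,
\begin{equation}\label{cij}
c_{ij}=\tfrac12\bigl\langle c_1(\det\cL)\,\alpha_i\alpha_j,[M]\bigr\rangle .
\end{equation}
So $(*)$ is the condition imposed in \cite{S}. Fix a square root $L$ of $\det\Ind D=\det V_\C$ and an orientation $\cO$ of $\cH^1\oplus\cH^+$.

Let $f$ be admissible. Write $p:Z\to\cM$ for the quotient map, $\pi$ for the projections to $T$, and $\xi$ for the vector field on $Z$ that generates the action. Put $U_\R=\R^n\oplus\cH^1$ and $W_\R=\R^n\oplus\cH^+$. The tangent bundle of $T$ is $\underline{\cH}^1$, and $df$ identifies the normal bundle of $Z$ with $\underline{W}$. Hence there is an equivariant isomorphism, canonical up to contractible choices,
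\begin{equation}\label{up}
TZ\oplus\underline{\C}^m\oplus\underline{W}_\R\;\cong\;\pi^*V_\C\oplus\underline{U}_\R .
\end{equation}
We have $TZ\cong\R\xi\oplus p^*T\cM$. Dividing \eqref{up} by $U(1)$ and writing $H=(Z\times\C)/U(1)$, we get
\begin{equation}\label{down}
\underline{\R}\oplus T\cM\oplus H^{\oplus m}\oplus\underline{W}_\R\;\cong\;(\pi^*V_\C\otimes H)\oplus\underline{U}_\R .
\end{equation}

\begin{definition}\label{structures}
Orient $\cH^1$ and $\cH^+$ compatibly with $\cO$, and give $\underline{\R}$, $\underline{U}_\R$ and $\underline{W}_\R$ their constant spin structures.
\begin{enumerate}
\item The spin structure of $\cM$ is determined by \eqref{down}, using the square roots $H^{\otimes m/2}$ and $\pi^*L\otimes H^{\otimes(m+a)/2}$ for the two complex summands.
\item The spin structure of $Z$ is determined by \eqref{up}, using the square roots $\underline{\C}$ and $\pi^*L$.
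\end{enumerate}
\end{definition}

The first is the spin structure of \cite[\S 3.2]{S}. In the notation used there, $H^{\oplus m}\oplus\underline{W}_\R$ is $\bar E|_\cM$, and the right hand side of \eqref{down} is $T\bar V|_\cM\oplus\underline{\R}$. The second makes no reference to the action.

\begin{lemma}\label{pullback}
Under $TZ\cong\R\xi\oplus p^*T\cM$, the spin structure of $Z$ is the pull-back of that of $\cM$. In particular:
\begin{enumerate}
\item If $d=0$, every component of $Z$ is a non-bounding circle.
\item Let $X\subset Z$ be a cross-section of $p$, with the spin structure induced from $Z$ by the normal field $\xi$. Then $p:X\to\cM$ is a diffeomorphism of spin manifolds.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p^*H=\underline{\C}$. So \eqref{down} pulls back to \eqref{up}, and the square roots in Definition \ref{structures}\,(1) pull back to those in Definition \ref{structures}\,(2). This proves the first assertion. If $d=0$, it says that the spin structure of each circle is given by the tangent field $\pm\xi$, which is (1). Restricting it to $X$ gives (2).
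\end{proof}

\subsection{The invariant}\label{invariant}

\begin{proposition}\label{invariance}
The class $[\cM,\pi]\in\Omega_d^{spin}(T)$ depends only on $\cO$, $L$ and the equivalence class of $f$.
\end{proposition}

\begin{proof}
A suspension leaves $\cM$ unchanged. It adds the same spin bundle to both sides of \eqref{down}, namely $\underline{\R}$, or $H^{\oplus2}$ with the square root $H$. An admissible homotopy can be made transverse to $0$ relative to its ends. The quotient of its zero set is then a compact bordism over $T$, and Definition \ref{structures}\,(1), applied to the homotopy, extends the spin structures of the two ends over it.
\end{proof}

\begin{definition}[\cite{S}]
For a finite dimensional approximation $f$, this class is denoted by $\sigma_M(\cL,\cO,L)$. Its image $[\cM]\in\Omega_d^{spin}$ is denoted by $\sigma^0_M(\cL,\cO,L)$.
\end{definition}

By Theorem \ref{approx}, neither class depends on the metric, the perturbation or the approximation.

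\subsection{Connected sums}\label{sums}

Let $\Sigma_g$ denote the closed oriented surface of genus $g$.

\begin{lemma}\label{summands}
Let $M$ be a $K3$ surface, or $\Sigma_g\times\Sigma_{g'}$ with $g$ and $g'$ odd. Then $b^+(M)>1$, and the canonical spin$^c$ structure satisfies $(*)$, has $d=0$, and has odd Seiberg-Witten invariant.
\end{lemma}

\begin{proof}
A $K3$ surface has $b^+=3$, $b_1=0$ and $a=2$. The product has $b^+=2gg'+1$ and $\tau=0$, and $c_1(\det\cL)$ is divisible by $4$ because $2-2g$ and $2-2g'$ are. Hence $a$ and the numbers \eqref{cij} are even. The remaining claims follow from Theorem \ref{kahler}.
\end{proof}

\begin{theorem}\label{main}
Let $l\geq2$ and $(M,\cL)=\#_{j=1}^l(M_j,\cL_j)$, where each $M_j$ is a $K3$ surface or a product of two closed oriented surfaces of odd genus, and $\cL_j$ is its canonical spin$^c$ structure. Then $(M,\cL)$ satisfies $(*)$, and for all $\cO$ and $L$,
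\[
\sigma^0_M(\cL,\cO,L)=\eta^{\,l-1}.
\]
For $l=2$ and $l=3$ this is the non-zero element of $\Omega^{spin}_{l-1}\cong\Z_2$.
\end{theorem}

\begin{proof}
Let $f_j$ be a finite dimensional approximation for $(M_j,\cL_j)$, with based moduli space $Z_j$. Since $\Ind D$ is the external sum of the $\Ind D_j$, Lemma \ref{summands} gives $(*)$. By Theorem \ref{gluing} and Proposition \ref{invariance} we may compute with $f=f_1\wedge\cdots\wedge f_l$. This map is transverse to $0$, and its zero set is
\begin{equation}\label{product}
Z=Z_1\times\cdots\times Z_l .
\end{equation}
The square roots of $\det\Ind D$ form a torsor over $H^1(T;\Z_2)=\bigoplus H^1(T_j;\Z_2)$, so $L$ is an external product of square roots $L_j$. The isomorphism \eqref{up} for $f$ is the direct sum of those for the $f_j$. Thus \eqref{product} is an equality of spin manifolds, up to an overall orientation. By Theorem \ref{approx} and Lemma \ref{summands}, $Z_j$ consists of an odd number $k_j$ of circles. They are non-bounding by Lemma \ref{pullback}\,(1).

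Let $P\subset Z_1$ contain one point from each circle, and put
\[
X=P\times Z_2\times\cdots\times Z_l .
\]
Every orbit in $Z$ has exactly one point with first coordinate in $P$, so $X$ is a cross-section. Its normal field $\xi=\xi_1+\cdots+\xi_l$ differs from $\xi_1$ by a field tangent to $X$. Hence the spin structure induced on $X$ is the product one. Since $2\eta=0$, orientations do not matter, and Lemma \ref{pullback}\,(2) gives
\[
[\cM]=[X]=k_1\,[Z_2]\cdots[Z_l]=k_1k_2\cdots k_l\,\eta^{\,l-1}=\eta^{\,l-1}.
\]
The last assertion follows from \eqref{groups}.
\end{proof}

\begin{remark}
The same proof applies to any $l\geq 2$ summands that have $b^+>1$ and $d=0$ and satisfy $(*)$. It gives
\[
\sigma^0_M(\cL,\cO,L)=\Bigl(\prod_{j=1}^l\SW(M_j,\cL_j)\Bigr)\,\eta^{\,l-1},
\]
which contains the non-vanishing theorem for $\sigma^0_M$ in \cite[\S 3.1]{IS}. Moreover $\pi$ is constant on each component of $\cM$, so $\sigma_M$ is the image of $\sigma^0_M$ under the inclusion of a point in $T$. In particular the whole class $\sigma_M$ vanishes for $l\geq4$.
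\end{remark}

The applications in \cite[\S 3.3]{S}, to the adjunction inequality, the Yamabe invariant and Einstein metrics, are deduced there from the cases $l=2,3$ of Theorem \ref{main}. We do not repeat those deductions.

\begin{thebibliography}{BK}

\bibitem[BK]{BK}
D. Baraglia and H. Konno,
\emph{On the Bauer-Furuta and Seiberg-Witten invariants of families of $4$-manifolds},
J. Topol. \textbf{15} (2022), 505--586; arXiv:1903.01649.

\bibitem[B]{B}
S. Bauer,
\emph{A stable cohomotopy refinement of Seiberg-Witten invariants: II},
Invent. Math. \textbf{155} (2004), 21--40; arXiv:math/0204267.

\bibitem[BF]{BF}
S. Bauer and M. Furuta,
\emph{A stable cohomotopy refinement of Seiberg-Witten invariants: I},
Invent. Math. \textbf{155} (2004), 1--19; arXiv:math/0204340.

\bibitem[IS]{IS}
M. Ishida and H. Sasahira,
\emph{Stable cohomotopy Seiberg-Witten invariants of connected sums of four-manifolds with positive first Betti number},
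arXiv:0804.3452.

\bibitem[K]{K}
R. Kirby,
\emph{The Topology of $4$-Manifolds},
Lecture Notes in Math. \textbf{1374}, Springer, 1989.

\bibitem[LL]{LL}
T.-J. Li and A. Liu,
\emph{General wall crossing formula},
Math. Res. Lett. \textbf{2} (1995), 797--810.

\bibitem[M]{M}
J. Milnor,
\emph{Spin structures on manifolds},
Enseign. Math. (2) \textbf{9} (1963), 198--203.

\bibitem[S]{S}
H. Sasahira,
\emph{Spin structures on Seiberg-Witten moduli spaces},
J. Math. Sci. Univ. Tokyo \textbf{13} (2006), 347--363; arXiv:math/0404275.

\bibitem[T]{T}
C. H. Taubes,
\emph{The Seiberg-Witten invariants and symplectic forms},
Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem[W]{W}
E. Witten,
\emph{Monopoles and four-manifolds},
Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
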